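\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}

\def\e{\mathbf e}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\RR{\mathcal R}
\def\UU{\mathcal U}
\def\LL{\mathcal L}

\begin{document}

\title{Least Prime Factors of Binomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n,k)$ be the least prime factor of $\binom nk$. Selfridge conjectured
that $p(n,k)\le n/k$ for $n\ge k^2$, with the single exception $\binom{62}{6}$.
We show that
$$
p(n,k)\le \frac{n}{k^{1-o(1)}}\qquad (k\to\infty)
$$
uniformly for all $n\ge k^2$. Put $R=\exp(C\sqrt{\log k}\log\log k)$.
We prove the conjectured bound itself for every large $k$ when
$R\le \log n\le k/R$. For almost all $k$, we show that a counterexample must
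have more than $k/R$ of the numbers $n,n-1,\dots,n-k+1$ free of prime factors
greater than $k$.
\end{abstract}

\maketitle

\section{Least Prime Factors}

Let $k\ge 2$ and $n\ge 2k$, and denote by $p(n,k)$ the least prime factor of
$\binom nk$. A positive integer is {\it $k$-smooth} if it has no prime factor
greater than $k$. The binomial coefficient is {\it good} if $p(n,k)>k$. Its
{\it deficiency} $d(n,k)$ is the number of $k$-smooth integers among
$n,n-1,\dots,n-k+1$. The primes dividing a ratio of factorials are governed by
the step function of Landau \cite{Landau}. By averaging this function, Akiyama
\cite{Akiyama} obtained divisibility theorems for products of multinomial
coefficients. In this paper we study a basic question on the divisibility of a
single coefficient: how small a prime must divide it?

Selfridge conjectured that
\begin{equation}
\label{Sel}
p(n,k)\le \frac nk \qquad (n\ge k^2)
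\end{equation}
except for $(n,k)=(62,6)$. Erd\H{o}s, Lacampagne and Selfridge conjectured that
$p(n,k)\le\max\{k,n/k\}$ for all but finitely many pairs. See \cite{ELS88,ELS93}
and \cite[B31, B33]{Guy}. Under the prime tuples conjecture, equality holds in
(\ref{Sel}) for infinitely many $n$, for each $k$.

Ecklund \cite{Ecklund} proved $p(n,k)\le n/2$ except for $\binom 73$. A bound
$p(n,k)\ll n/k^{c}$ with some $c>0$, due to Erd\H{o}s and Selfridge, is reported
in \cite{ErdosGraham}. The conjecture is known at the two ends of the range of
$n$. Improving on Granville and Ramar\'e \cite{GR}, Konyagin \cite{Konyagin}
showed that there is an absolute constant $c>0$ such that
\begin{equation}
\label{Kon}
p(n,k)>k \quad \Longrightarrow\quad \log n\ge c(\log k)^2 .
\end{equation}
At the other end, (\ref{Sel}) holds for $n>k2^k$ by \cite{ELS93}. Recently Riasat
\cite{Riasat} lowered this cutoff to $O(2^k/\sqrt k)$ for special $k$, and
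verified the conjecture for $k\le 300$. Our first result gives the conjectured
exponent of $k$, with no restriction on $n$.

\begin{theorem}
\label{Main}
For all sufficiently large $k$ and all $n\ge 2k$, we have
$$
p(n,k)\le \max\left\{k,\ \frac{n}{k^{1-\varepsilon(k)}}\right\},
\qquad
\varepsilon(k)=\frac{12\log\log\log k}{\log\log k}.
$$
\end{theorem}

Since (\ref{Sel}) holds for $n>k2^k$, we obtain

\begin{cor}
For each $\varepsilon>0$, all but finitely many pairs $(n,k)$ with $n\ge 2k$
satisfy $p(n,k)\le\max\{k,n/k^{1-\varepsilon}\}$.
\end{cor}

The proof of Theorem \ref{Main} is short, and counts multiples only of integers
less than $k$. Removing the factor $k^{\varepsilon(k)}$ is harder, since our
count then involves integers which exceed the length of the interval $(n-k,n]$.
Throughout the paper we put
$$
R=\exp\left(C\sqrt{\log k}\,\log\log k\right),
$$
where $C$ is a sufficiently large absolute constant. Note that $R=k^{o(1)}$.

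\begin{theorem}
\label{Main2}
Let $k$ be sufficiently large and $n\ge k^2$. Assume that $\log n\ge R$ or that
$d(n,k)\le k/R$. Then
$$
p(n,k)\le \frac{n}{k-R}.
$$
Moreover $p(n,k)\le n/k$, except possibly when both $\log n>k/R$ and $k$ is
divisible by a prime power greater than $k/R$.
\end{theorem}

\begin{cor}
Selfridge's bound {\rm (\ref{Sel})} holds for every sufficiently large $k$ and
every $n$ with $R\le \log n\le k/R$.
\end{cor}

An exceptional $k$ in Theorem \ref{Main2} is a prime power times an integer less
than $R$. By Chebyshev's bound there are $O(X\log\log X/\sqrt{\log X})$ of them
up to $X$. Hence we have

\begin{cor}
\label{Def}
For all $k$ outside a set of density zero, a counterexample to
{\rm (\ref{Sel})} must be a good binomial coefficient with $\log n<R$ and with
deficiency greater than $k/R$.
\end{cor}

For comparison, the largest deficiency of a good coefficient found in
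\cite{ELS93} is $9$, and it is asked there whether only finitely many have
deficiency greater than $1$. By Corollary \ref{Def}, even the bound
$d(n,k)\le k^{0.99}$ for good coefficients with large $k$ would prove
Selfridge's conjecture for almost all $k$.

The analytic part of Theorem \ref{Main2} is a statement about consecutive
integers.

\begin{theorem}
\label{Smooth}
Let $k$ be sufficiently large, let $x$ be an integer with
$k^4\le x\le \exp(k^{3/5})$, and put $T=\max\{R,\log x\}$. Then at least
$kT^{-9/10}$ of the integers $x+1,\dots,x+k$ have a $k$-smooth divisor greater
than $k$.
\end{theorem}

Some bounds on $x$ are needed on both sides, because there are no such integers
when $x=0$ or $x=(k!)^2$. Erd\H{o}s, Lacampagne and Selfridge \cite{ELS88}
studied the intervals containing no such integer. They showed that the $k$-smooth
parts then form a permutation of $1,\dots,k$, and classified the possible
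permutations. For $\log x>k^{3/5}$ we prove a rigidity statement of the same kind
which allows exceptional terms (Lemma \ref{Origin}). An integral inequality for
Landau's function (Lemma \ref{Landau}), in the spirit of \cite{Akiyama}, is used
to finish that case.

We do not settle the conjecture in full. The cases left open are described in
\S\ref{Open}.

\section{Some Lemmas}

From now on $k$ is sufficiently large, $\ell=\log k$ and $x=n-k$. We call
$x+1,\dots,x+k$ the {\it terms}. The number of terms divisible by $d$ is
$$
N(d)=\left\lfloor \frac nd\right\rfloor-\left\lfloor \frac xd\right\rfloor
=\frac kd+\Delta(d),\qquad
\Delta(d)=\left\langle \frac xd\right\rangle-\left\langle \frac nd\right\rangle,
$$
where $\langle y\rangle=y-\lfloor y\rfloor$. The first lemma collects classical
facts; see \cite{ELS88,ELS93,Riasat}.

\begin{lem}
\label{Basic}
Let $1\le K\le k$ and assume that $p(n,k)>\max\{k,n/K\}$. Let $Z$ be the set of
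$j\in\{1,\dots,k\}$ such that $x+j$ is $k$-smooth.
\begin{itemize}
\item[(i)] If a $k$-smooth integer $d\ge K$ divides the term $x+j$, then
$j\in Z$.
\item[(ii)] $|Z|\le k\ell/\log x$.
\item[(iii)] If $q>1$ is a power of a prime $p\le k$ and divides the term $x+j$,
then
$$
\left\lfloor \frac kq\right\rfloor-\left\lfloor \frac{j-1}q\right\rfloor
-\left\lfloor \frac{k-j}q\right\rfloor=1 .
$$
\item[(iv)] If $j\in Z$, then $x<k^{\min\{j,\,k+1-j\}}$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) we have $(x+j)/d\le n/K$. A prime factor of this quotient greater than $k$
would divide $\binom nk$, so there is none. Since $\binom nk$ is good, the
$k$-smooth part of $(x+1)\cdots(x+k)$ is $k!$. Thus $x^{|Z|}\le k!$, which gives
(ii).

By Legendre's formula the exponent of $p$ in $\binom nk$ is
$\sum_q (N(q)-\lfloor k/q\rfloor)$, where $q$ runs over the powers of $p$. The
summands are nonnegative, so they all vanish for $p\le k$. If $q\mid x+j$, then
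$N(q)=1+\lfloor (j-1)/q\rfloor+\lfloor (k-j)/q\rfloor$, and (iii) follows.

The left side of (iii) is nonnegative for every $q$. So for $j\in Z$, Legendre's
formula shows that $x+j$ divides $k!/((j-1)!(k-j)!)=k\binom{k-1}{j-1}$. This
gives (iv).
\end{proof}

For a finite set $\PP$ of primes, let $\M_J$ be the set of products of $J$
distinct elements of $\PP$. Clearly
\begin{equation}
\label{Card}
(J+1)|\M_{J+1}|\le |\PP|\,|\M_J| .
\end{equation}
We use the following form of Bonferroni's inequality.

\begin{lem}
\label{Bon}
Assume $\sum_{p\in\PP}1/p\le 1/2$, and let $g$ and $J$ be positive integers. The
number of terms which are divisible by $gm$ for some $m\in\M_J$ is at least
$$
\frac12\sum_{m\in\M_J}\frac k{gm}+\sum_{m\in \M_J}\Delta(gm)
-(J+1)\sum_{m\in\M_{J+1}}\Delta(gm).
$$
\end{lem}

\begin{proof}
Consider
$$
F=\sum_{m\in\M_J}N(gm)-(J+1)\sum_{m\in\M_{J+1}}N(gm).
$$
A term $gy$, where $y$ has exactly $\omega$ distinct prime factors in $\PP$,
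contributes
$$
\binom{\omega}{J}-(J+1)\binom{\omega}{J+1}=\binom{\omega}{J}(J+1-\omega)
$$
to $F$. This is $1$ if $\omega=J$ and is at most $0$ otherwise. So the number in
question is at least $F$. Now substitute $N(d)=k/d+\Delta(d)$ and use
$$
(J+1)\sum_{m\in\M_{J+1}}\frac1m\le \sum_{p\in\PP}\frac1p\sum_{m\in\M_J}\frac1m .
$$
\end{proof}

The next lemma says that the quotients of a fixed integer by primes cannot crowd
into one residue class. Forcing a small determinant to vanish is a standard
device in counting lattice points near curves; see \cite{Huxley}.

\begin{lem}
\label{Spread}
Let $Q\ge 8$, and let $X\ge 4Q^2$, $L>2Q^2$ and $a$ be integers. There are at
most $\log X$ primes $q\in(Q,2Q]$ with $\lfloor X/q\rfloor\equiv a\pmod L$.
\end{lem}

\begin{proof}
For such a prime let $r_q=X-q\lfloor X/q\rfloor$. Then $0\le r_q<2Q$ and
$r_q\equiv X-aq\pmod L$. Hence for any three of these primes, the determinant
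with rows $(1,q,r_q)$ is divisible by $L$. Its absolute value is twice the area
of a triangle in a $Q\times 2Q$ rectangle, so it is at most $2Q^2<L$. Thus it
vanishes, and all the points $(q,r_q)$ lie on one line.

We may assume that there are two points $(q_1,r_1)$ and $(q_2,r_2)$ with
$q_1<q_2$. Then every $q$ satisfies
$$
(q_2-q_1)r_q=(r_2-r_1)q+(q_2r_1-q_1r_2).
$$
Since $X\equiv r_q\pmod q$, every $q$ divides
$$
A=(q_2-q_1)X-(q_2r_1-q_1r_2).
$$
From $|q_2r_1-q_1r_2|<4Q^2\le X$ we get $0<A\le X^2$. So the number of primes is
at most $2\log X/\log Q\le\log X$.
\end{proof}

Finally we need a gap in Landau's function.

\begin{lem}
\label{Landau}
Let $\alpha,\beta\ge0$ with $\alpha+\beta=1$, and put
$$
f(\xi)=\lfloor\xi\rfloor-\lfloor\alpha\xi\rfloor-\lfloor\beta\xi\rfloor .
$$
For every positive integer $D$, the function $f$ vanishes on an open interval of
length $1/9$ contained in $[D,4D]$.
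\end{lem}

\begin{proof}
The function
$f(\xi)=\langle\alpha\xi\rangle+\langle\beta\xi\rangle-\langle\xi\rangle$ takes
only the values $0$ and $1$. We have $\int_0^y\langle t\rangle\,dt\le y/2$ for
$y\ge0$, with equality at integers. Therefore
$$
\int_0^{4D}f(\xi)\,d\xi\le 2D,
$$
and $f$ vanishes on a subset of $[D,4D]$ of measure at least $D$. There are at
most $8D$ discontinuities in $(0,4D]$, so they cut $[D,4D]$ into at most $9D$
intervals. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Put
$$
J=\left\lfloor\frac{\log\ell}{3\log\log\ell}\right\rfloor,\qquad
U=k^{1/(J+4)},\qquad V=U^{1+1/J},\qquad K=U^J .
$$
Then $K=k^{1-4/(J+4)}\ge k^{1-\varepsilon(k)}$. If the theorem fails for $(n,k)$,
then Lemma \ref{Basic} applies with this $K$. By (\ref{Kon}) and $x\ge n/2$, part
(ii) gives
\begin{equation}
\label{ZSmall}
|Z|\ll k/\ell .
\end{equation}

Let $\PP$ be the set of primes in $(U,V]$. By Mertens' theorem,
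$$
\lambda:=\sum_{p\in\PP}\frac1p=\log\left(1+\frac1J\right)+O\left(\frac J\ell\right).
$$
Thus $\lambda\le1/2$ and $\lambda-J/U\ge1/(2J)$. Choosing $J$ distinct primes one
after another, we find
$$
\sum_{m\in\M_J}\frac1m\ge\frac{(\lambda-J/U)^J}{J!}\ge(2J^2)^{-J}\ge\ell^{-2/3},
$$
where the last step uses $2J^2\le(\log\ell)^2$. By (\ref{Card}),
$$
|\M_J|+(J+1)|\M_{J+1}|\le 2V^{J+1}\le 2U^{J+3}=\frac{2k}U .
$$
Every $m\in\M_J$ is $k$-smooth and greater than $K$, and $|\Delta(d)|\le1$ for
all $d$. So Lemma \ref{Basic} (i) and Lemma \ref{Bon} with $g=1$ give
$$
|Z|\ge\frac{k}{2\ell^{2/3}}-\frac{2k}U\ge\frac k{3\ell^{2/3}} .
$$
This contradicts (\ref{ZSmall}). \qed

\section{Proof of Theorem \ref{Main2}}

Here and in the next section we call a quantity {\it moderate} if it is at most
$\exp(c_0\sqrt\ell\log\ell)$ for an absolute constant $c_0$ not depending on $C$.
Only finitely many moderate quantities occur. We fix $C$ so large that each of
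them is at most $R^{1/10}$.

Assume that
\begin{equation}
\label{Fail}
p(n,k)>n/K
\end{equation}
for some integer $K$ with $k-R\le K\le k$. Since $n/K\ge k$, Lemma \ref{Basic}
applies, and $|Z|=d(n,k)$. By (\ref{Kon}) we have $x\ge k^4$.

First we dispose of the range $\log x\le k^{3/5}$ by Theorem \ref{Smooth}, whose
proof in the next section is independent of this one. Put $T=\max\{R,\log x\}$.
Either assumption of Theorem \ref{Main2}, combined with Lemma \ref{Basic} (ii),
gives $|Z|\le 2k\ell/T$. On the other hand, Theorem \ref{Smooth} and Lemma
\ref{Basic} (i) give $|Z|\ge kT^{-9/10}$. This is impossible because
$T^{1/10}\ge R^{1/10}>2\ell$. Therefore
\begin{equation}
\label{Large}
\log x>k^{3/5},\qquad |Z|\le k^{2/5}\ell .
\end{equation}

Put
$$
w=\lceil\sqrt\ell\,\rceil,\qquad M=((2w)!)^2,\qquad H=k/M^2 .
$$
Note that $M$ is moderate, and exceeds every fixed power of $\ell$.

\begin{lem}
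\label{List}
There is a set $\LL$ of at most $|Z|+4^w$ integers in $(-k,2k]$ such that every
positive integer $h\le H$ divides $x+j$ for some $j\in\LL$.
\end{lem}

\begin{proof}
The numbers $M/i+1$ for $1\le i\le 2w$ are pairwise coprime. Indeed, a prime
dividing two of them divides $(M+i)-(M+i')$, so it is less than $2w$, and then it
also divides $M/i$. For a subset $S$ of $\{1,\dots,2w\}$ with $w$ elements, put
$$
A_S=\prod_{i\in S}\left(\frac Mi+1\right)>((2w)!)^w\ge e^{2w^2}>3k .
$$
There is at most one $j\in(-k,2k]$ with $A_S\mid x+j$. Let $\LL$ consist of $Z$
and of these $j$ for all $S$.

Let $h\le H$. The interval $(k/M,k/(M-1)]$ has length greater than $H$, so it
contains a multiple $d$ of $h$. If $d$ divides $x+j$ for some $j\in Z$, we are
done. Suppose it does not. For $0\le i\le 2w$, the integer $d(M+i)$ is $k$-smooth
and greater than $k$. By Lemma \ref{Basic} (i), it divides no term.

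Put $Y=\lfloor x/d\rfloor$. The numbers $d(Y+1),\dots,d(Y+M-1)$ are terms. Hence
$M+i$ divides none of $Y+1,\dots,Y+M-1$, which means that the least nonnegative
residue of $Y$ modulo $M+i$ is at most $i$. Taking $i=0$, we get $M\mid Y$. For
$1\le i\le 2w$, both $Y$ and $M+i$ are then divisible by $i$, so this residue is
$0$ or $i$. In other words,
$$
M+i\mid Y\qquad\text{or}\qquad M+i\mid Y+M .
$$
One alternative occurs for at least $w$ values of $i$. So one of $dY$ and
$d(Y+M)$ is divisible by some $A_S$. It has the form $x+j$ with
$-d<j\le dM\le 2k$. Thus $j\in\LL$, and $h\mid x+j$.
\end{proof}

Next we show that a single element of $\LL$ suffices. Put $D=M^7$.

\begin{lem}
\label{Origin}
We have $\log x>k/R$ and $|Z|\le5\ell^2M^2$. Moreover there is an integer
$j_0\in(-k,2k]$ such that every positive integer $h\le k/D$ divides $x+j_0$.
\end{lem}

\begin{proof}
Call a prime {\it isolated} if it divides no nonzero difference of two elements
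of $\LL$. The primes which are not isolated satisfy
\begin{equation}
\label{NonIso}
\sum\log p\le|\LL|^2\log(3k).
\end{equation}
Let $p\le H/(2\ell)$ be isolated. By Lemma \ref{List}, there is exactly one
$j(p)\in\LL$ with $p\mid x+j(p)$. Applying that lemma to $ph$, we see that
\begin{equation}
\label{AllH}
ph\mid x+j(p)\qquad\text{for all } h\le H/p .
\end{equation}
In particular $x+j(p)$ is divisible by the least common multiple of the integers
up to $2\ell$, which exceeds $3k$ by the prime number theorem. Hence $j(p)$ has
the same value $j_0$ for all these $p$.

By (\ref{Large}), the right side of (\ref{NonIso}) is at most $k^{9/10}$. Since
$x+j_0$ is divisible by all isolated primes up to $H/(2\ell)$, the prime number
theorem gives $\log(x+j_0)\ge H/(4\ell)$. Therefore
$$
\log x\ge\frac k{5\ell M^2}>\frac kR .
$$
Now Lemma \ref{Basic} (ii) improves to $|Z|\le5\ell^2M^2$, and so
$|\LL|\le6\ell^2M^2$. Using (\ref{NonIso}) again, we find an isolated prime
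$p\le M^5$. For this prime, (\ref{AllH}) is the last assertion.
\end{proof}

Call a positive integer {\it admissible} if every prime power dividing it is at
most $k/D$. An admissible integer is $k$-smooth and divides $x+j_0$. Let
$G=2^a3^b$, where $2^a$ and $3^b$ are the least powers of $2$ and $3$ which are
at least $2D$. Then $G<24D^2<R$. Every positive multiple of $G$ up to $2k$ is
admissible, because each prime power dividing it is coprime to $2^a$ or to $3^b$.

We claim that {\it $K$ is not admissible}. This proves the theorem. Indeed, the
largest multiple of $G$ not exceeding $k$ is admissible, so (\ref{Fail}) is false
for it, and $p(n,k)\le n/(k-R)$. If (\ref{Fail}) holds with $K=k$, then the claim
shows that $k$ has a prime power divisor greater than $k/D>k/R$, and Lemma
\ref{Origin} shows that $\log n>k/R$.

To prove the claim, assume that $K$ is admissible. We distinguish two cases.

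{\it Case $1\le j_0\le k$}. Apply Lemma \ref{Landau} with
$$
\alpha=\frac{j_0-1}{k-1},\qquad \beta=\frac{k-j_0}{k-1}.
$$
Every prime $p\le k/D$ divides $x+j_0$. If also $p\nmid k$, then
$\lfloor k/p\rfloor=\lfloor(k-1)/p\rfloor$, and Lemma \ref{Basic} (iii) gives
$f((k-1)/p)=1$.

By Lemma \ref{Landau}, however, $f((k-1)/y)=0$ for all $y$ in an interval of
length at least $(k-1)/(144D^2)>k^{9/10}$, contained in $[(k-1)/(4D),k/D]$. By
Ingham's theorem \cite{Ingham}, there is a prime in $(y,y+y^{2/3}]$ for all large
$y$. So our interval contains two primes. They exceed $\sqrt k$, and hence one of
them does not divide $k$. This is a contradiction.

{\it Case $j_0\le0$ or $j_0>k$}. As $j$ runs over $1,\dots,k$, the distance
$|j-j_0|$ runs over $v+1,\dots,v+k$, in increasing or decreasing order, for some
$v$ with $0\le v<k$. If this distance is admissible, then it divides $x+j_0$ and
hence $x+j$. If it is also at least $K$, then $j\in Z$ by Lemma \ref{Basic} (i).

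If $v>\sqrt k$, we apply this to the multiples of $G$ in $(k,k+v]$. We get
$|Z|\ge\sqrt k/G-1$, which contradicts Lemma \ref{Origin}. If $v\le\sqrt k$, we
apply it to the distance $K$. We get $j\in Z$ with
$$
\min\{j,k+1-j\}\le k+1-K+v\le2\sqrt k .
$$
Then Lemma \ref{Basic} (iv) gives $\log x<2\ell\sqrt k$, which contradicts
(\ref{Large}). \qed

\section{Proof of Theorem \ref{Smooth}}

We put $n=x+k$ and keep the notation $N(d)$ and $\Delta(d)$. Nothing is assumed
about $\binom nk$. We shall apply Lemma \ref{Bon} with $gm>k$, where a single
error $\Delta(gm)$ may be much larger than the main term $k/(gm)$. Our strategy
is to average over $g=qpu$. Here $q$ and $p$ are primes, and $u$ runs over many
divisors of one fixed number. Because the integers $u$ have a small common
multiple, the sum over $u$ can be large for many $p$ only when a certain quotient
lies in one of a few residue classes. Lemma \ref{Spread} shows that this happens
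for few $q$.

Put
$$
U=e^{\sqrt\ell},\qquad \delta=U^{-5},\qquad P=\delta^{-48},\qquad
Q=T^{3/2}\le k^{9/10}.
$$
Let $\RR$ and $\QQ$ be the sets of primes in $(P,2P]$ and $(Q,2Q]$ respectively,
so that
$$
\frac P{2\log P}\le|\RR|\le P,\qquad |\QQ|\ge\frac Q{2\ell}.
$$
Let $L_0$ be the product of the first $\lceil2\log_2P\rceil$ primes. Then $L_0$
is moderate, is coprime to every $p\in\RR$, and has at least $P^2$ divisors.
Splitting these divisors into dyadic ranges, we find $E\le L_0$ and a set $\UU$
of divisors of $L_0$ with
$$
\UU\subset[E,2E),\qquad |\UU|\ge P .
$$
We write $\e(y)=\exp(2\pi iy)$, and $\E$ for the average over
$(q,p,u)\in\QQ\times\RR\times\UU$.

\begin{lem}
\label{Exp}
For every real $X$ with $k^2\le X\le e^{2T}$, we have
$$
\left|\E\,\e\left(\frac X{qpu}\right)\right|\le4\delta .
$$
\end{lem}

\begin{proof}
For $p\in\RR$ and an integer $Y$, put
$$
S_p(Y)=\frac1{|\UU|}\sum_{u\in\UU}\e\left(\frac Y{pu}\right).
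$$
This depends only on $Y$ modulo $pL_0$. We say that $p$ is {\it bad} for $Y$ if
$|S_p(Y)|>\delta$.

For $u,u'\in\UU$, we have $L_0/u\equiv L_0/u'\pmod p$ if and only if
$u\equiv u'\pmod p$. So for every integer $b$, orthogonality gives
$$
\sum_{v=0}^{p-1}|S_p(b+L_0v)|^2\le B_p:=
\frac p{|\UU|^2}\,\#\{(u,u')\in\UU^2 : u\equiv u'\ (\mathrm{mod}\ p)\}.
$$
Thus, once $Y$ is fixed modulo $L_0$, the prime $p$ is bad for at most
$\delta^{-2}B_p$ classes of $Y$ modulo $p$. A nonzero difference $u-u'$ has at
most $\log L_0$ prime factors in $\RR$. Since $\log P\log L_0\ll\ell\log\ell$, we
obtain
\begin{equation}
\label{SumB}
\sum_{p\in\RR}B_p\le2P\left(\frac{|\RR|}{|\UU|}+\log L_0\right)\le\ell^2|\RR| .
\end{equation}

Put $Y_q=\lfloor X/q\rfloor=\lfloor\lfloor X\rfloor/q\rfloor$, and let $\nu(q)$
be the number of $p\in\RR$ which are bad for $Y_q$. Let $r$ be the least integer
with $P^r>2Q^2$. Take distinct primes $p_1,\dots,p_r\in\RR$, and put
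$L=L_0p_1\cdots p_r$. By the Chinese remainder theorem, the integers $Y$ for
which all the $p_i$ are bad lie in at most $L_0\prod_i(\delta^{-2}B_{p_i})$
classes modulo $L$. By Lemma \ref{Spread}, each class contains $Y_q$ for at most
$2T$ primes $q\in\QQ$. Summing over the sets $\{p_1,\dots,p_r\}$ and using
(\ref{SumB}), we get
$$
\sum_{q\in\QQ}\binom{\nu(q)}r\le2TL_0\,\frac{(\delta^{-2}\ell^2|\RR|)^r}{r!}.
$$

Call $q$ {\it heavy} if $\nu(q)\ge\delta|\RR|$. Since $\delta|\RR|\ge2r$, a heavy
$q$ contributes at least $(\delta|\RR|/2)^r/r!$ to the left side. We also have
$2\ell^2\le\delta^{-1}$ and
$$
\delta^{-4r}=P^{r/12}\le(2PQ^2)^{1/12}\le PT^{1/4}.
$$
Hence the number of heavy $q$ is at most
$$
2TL_0(2\ell^2\delta^{-3})^r\le2L_0PT^{5/4}\le4\ell L_0PT^{-1/4}|\QQ|\le\delta|\QQ| .
$$
The last step holds because $4\ell L_0P/\delta$ is moderate and $T\ge R$.

It follows that $|S_p(Y_q)|\le\delta$ outside a proportion $2\delta$ of the pairs
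$(q,p)$. So the average of $|S_p(Y_q)|$ is at most $3\delta$. Finally, replacing
$Y_q$ by $X/q$ changes each exponential by at most $2\pi/P\le\delta$.
\end{proof}

The inequalities of Erd\H{o}s--Tur\'an and Koksma \cite[Chapter 2]{KN} show that
for any finite family of real numbers $y$ and any $A\ge1$,
$$
\left|\text{mean of }\langle y\rangle-\frac12\right|\ll
\frac1A+\sum_{1\le h\le A}\frac1h\left|\text{mean of }\e(hy)\right| .
$$
Let $m\le k^2$ be a positive integer. We apply this with $A=1/\delta$ to the two
families $x/(qpum)$ and $n/(qpum)$. The numbers $X=hx/m$ and $X=hn/m$ lie between
$k^2$ and $x^2\le e^{2T}$. So by Lemma \ref{Exp} the right side is
$O(\delta\log(1/\delta))$, and therefore
\begin{equation}
\label{Err}
|\E\,\Delta(qpum)|\le U^{-4}\qquad(1\le m\le k^2).
\end{equation}

Now let $\PP$ be the set of primes in $(U,2U]$. Then
$U/(2\sqrt\ell)\le|\PP|\le U$ and $\sum_{p\in\PP}1/p\le1/2$. Since $QPE<k$, there
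is a positive integer $J$ with
$$
k\le QPE\,U^J<kU .
$$
As $P\ge U$, we have $U^J<k$, that is, $J<\sqrt\ell$. For $g=qpu$ and $m\in\M_J$,
the integer $gm$ is $k$-smooth and
$$
k<gm\le8\cdot2^J\,kU\le kU^2 .
$$
In particular all elements of $\M_J$ and $\M_{J+1}$ are at most $k^2$.

Let $W$ be the set of terms having a $k$-smooth divisor greater than $k$. Let
$z(q)$ be the number of elements of $W$ divisible by $q$, and let $\bar z$ be its
average over $q\in\QQ$. The terms counted by Lemma \ref{Bon} for $g=qpu$ belong
to $W$ and are divisible by $q$. Averaging that lemma over $(q,p,u)$, and using
(\ref{Card}) and (\ref{Err}), we obtain
$$
\bar z\ge\frac{|\M_J|}{2U^2}-\frac{(1+U)|\M_J|}{U^4}\ge\frac{|\M_J|}{4U^2}.
$$
Here
$$
|\M_J|\ge\left(\frac{|\PP|}J\right)^J\ge\frac{U^J}{(2\ell)^J}
\ge\frac k{QPL_0(2\ell)^{\sqrt\ell}} .
$$
The quantity $4U^2PL_0(2\ell)^{\sqrt\ell}$ is moderate, so
\begin{equation}
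\label{Zbar}
\bar z\ge\frac k{QR^{1/10}}\ge2 .
\end{equation}

On the other hand, the difference of two distinct terms has at most $\ell$ prime
factors in $\QQ$. By convexity,
$$
\frac{\bar z^2}2\le\bar z(\bar z-1)\le\frac1{|\QQ|}\sum_{q\in\QQ}z(q)(z(q)-1)
\le\frac{\ell|W|^2}{|\QQ|}\le\frac{2\ell^2|W|^2}Q .
$$
Combining this with (\ref{Zbar}), we conclude that
$$
|W|\ge\frac{\bar z\sqrt Q}{2\ell}\ge\frac k{2\ell R^{1/10}T^{3/4}}\ge\frac k{T^{9/10}},
$$
since $2\ell\le R^{1/20}$ and $R\le T$. \qed

\section{Questions}
\label{Open}

For large $k$, our results leave two kinds of possible counterexamples to
(\ref{Sel}). In the first kind, $c(\log k)^2\le\log n<R$ and the deficiency
exceeds $k/R$. In the second, $k$ has a prime power divisor greater than $k/R$
and $e^{k/R}<n\le k2^k$. We close with three questions about them.

\begin{itemize}
\item Is there $\varepsilon>0$ such that every good binomial coefficient with $k$
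large has deficiency at most $k^{1-\varepsilon}$?
\item Does Theorem \ref{Smooth} hold with a positive proportion of the integers
in place of $kT^{-9/10}$?
\item Does (\ref{Sel}) hold when $k$ is a large prime and $\log n>k/R$?
\end{itemize}

A positive answer to either of the first two questions would exclude the first
kind. For the first question this is Theorem \ref{Main2}, and for the second it
follows from (\ref{ZSmall}) and Lemma \ref{Basic} (i). So would an improvement of
(\ref{Kon}) to $\log n\ge R$. Our proof of Theorem \ref{Smooth} cannot reach a
positive proportion, because it only finds terms with unusually many small prime
factors.

As for the third question, Theorem \ref{Main2} already gives
$p(n,k)\le(1+k^{-1+o(1)})n/k$ there. To get the exact bound, our argument needs
$k$ to divide the integer $x+j_0$ of Lemma \ref{Origin}, and that lemma says
nothing about primes as large as $k$.

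\end{document}
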